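\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Us}{\mathscr{U}}

\begin{document}

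\title[The smoothness criterion for spherical varieties]
{A direct proof of the combinatorial smoothness criterion
for spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the smoothness criterion of Camus and Gagliardi
for arbitrary spherical varieties. An explicit morphism to the product of
a torus and a multiplicity-free space replaces the use of Cox rings and of
Losev's uniqueness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive complex algebraic group, $B$ a Borel
subgroup, $T \subseteq B$ a maximal torus, and $S$ the set of simple roots.
A normal irreducible $G$-variety $X$ is \emph{spherical} if $B$ has a dense
orbit in it, and \emph{simple} if moreover it has only one closed
$G$-orbit. Every spherical variety is a union of simple open subvarieties,
so it is enough to decide smoothness for these. A theorem of Camus and
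Gagliardi does this combinatorially, and our aim is to give a simpler proof
of it. We first recall its ingredients, in the notation of \cite{Ga15}.

Let $\Mm$ be the lattice of weights of $B$-semi-invariant rational
functions on $X$, let $f_\chi$ be such a function of weight $\chi$ (it is
unique up to a scalar), and put $\Nm = \Hom(\Mm,\Z)$. Let $\Delta$ be the
finite set of $B$-invariant prime divisors in $X$. For $D \in \Delta$,
define $\rho(D) \in \Nm$ by letting $\langle\rho(D),\chi\rangle$ be the
order of $f_\chi$ along $D$. The members of $\Delta$ which are not
$G$-invariant form the set $\Dm$ of \emph{colors}. Evaluation on the
$f_\chi$ identifies the $G$-invariant $\Q$-valued valuations of $\C(X)$
with the points of a cone
\[
\Vm = \{v \in \Nm_\Q : \langle v,\gamma\rangle \le 0
\text{ for all } \gamma \in \Sigma\},
\]
where $\Sigma$ is a linearly independent set of primitive elements of
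$\Mm$, the \emph{spherical roots}.

If $X$ is simple, its \emph{colored cone} $(\Cm,\Fm)$ consists of the set
$\Fm$ of colors containing the closed orbit and the cone $\Cm$ generated by
$\rho(\Fm)$ and $\rho(\Delta\setminus\Dm)$. By the Luna--Vust theory
\cite{Kn91}, the relative interior $\Cm^\circ$ meets $\Vm$, and $\rho$ maps
$\Delta\setminus\Dm$ bijectively onto the primitive generators of those
extremal rays of $\Cm$ which miss $\rho(\Fm)$.

For $I \subseteq S$, let $P_I \supseteq B$ be the associated parabolic
subgroup. A simple root $\alpha$ \emph{moves} a color $D$ if $D$ is not
stable under $P_{\{\alpha\}}$. Write $\Dm(\alpha)$ for the set of colors
moved by $\alpha$, and put
\[
S^p = \{\alpha \in S : \Dm(\alpha) = \emptyset\}, \qquad
\Dm^a = \bigcup_{\alpha \in S\cap\Sigma}\Dm(\alpha).
\]
The quadruple $\Ss = (\Mm,\Sigma,S^p,\Dm^a)$, in which $\Dm^a$ is an
abstract set with the map $\rho$, is the \emph{homogeneous spherical datum}
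of the open orbit $G/H$ (see \cite{Lu01}). Its \emph{localization} at
$S_* \subseteq S$ is
\[
\Ss_* = \bigl(\Mm,\ \Sigma \cap \Q S_*,\ S^p \cap S_*,\
\{D \in \Dm^a : \text{some } \alpha \in S_* \text{ moves } D\}\bigr).
\]

The equivariant automorphisms of $G/H$ which preserve every color form a
group $\overline H/H$, and $\overline H$ is called the \emph{spherical
closure} of $H$. The datum $\overline\Ss$ of $G/\overline H$ has the form
$(\Z\overline\Sigma,\overline\Sigma,S^p,\Dm^a)$ with
$\overline\Sigma \subseteq \N S$. It is therefore recorded as a
\emph{spherical system} $(\overline\Sigma,S^p,\Dm^a)$, which refers only to
the root system of $G$. One computes $\overline\Ss$ from $\Ss$ by doubling
certain spherical roots (see \cite[Proposition~2.7]{PVS}); the precise rule
plays no part in our proof. The \emph{product} of spherical systems for two
root systems is the componentwise disjoint union, with the set $\Dm^a$ of
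either factor pairing to zero with the spherical roots of the other. Every
spherical system is the product of its \emph{indecomposable components}.

By a \emph{multiplicity-free space} we mean a spherical module
$V = V_1 \oplus\dots\oplus V_k$ for a group $K \times (\C^*)^k$, where $K$
is semisimple and simply connected, the $V_i$ are simple $K$-modules, and
the $i$-th factor $\C^*$ scales $V_i$. It is \emph{indecomposable} if the
pair $(K,V)$ is not the product of two such pairs different from $(1,0)$.
When several varieties are in play, we distinguish their invariants by
subscripts.

\begin{definition}[{\cite[Definition~1.1]{Ga15}}]
\label{def:L}
The list $\LL$ consists of the spherical systems $\overline{\Ss_V}$ of the
indecomposable multiplicity-free spaces with $K \ne 1$ and $V \ne 0$. A
spherical root $\gamma$ of the entry belonging to $V$ is \emph{marked} if
$\langle\rho(W),\gamma\rangle = -1$ for some invariant prime divisor
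$W \subseteq V$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.2]{Ga15}}]
\label{th}
Let $X$ be a simple spherical variety with homogeneous spherical datum
$\Ss$ and colored cone $(\Cm,\Fm)$. Let $\Ss_*$ be the localization of
$\Ss$ at
\[
S_\Fm = \{\alpha \in S : \Dm(\alpha) \subseteq \Fm\},
\]
and let $\Dm_*$, with the map $\rho_*\colon \Dm_* \to \Nm$, be the set of
colors determined by $\Ss_*$. Let $\Us$ be the set of primitive generators
of the extremal rays of $\Cm$ which are not spanned by an element of
$\rho_*(\Dm_*)$. Then $X$ is smooth if and only if the following hold.
\begin{enumerate}
\item The map $\rho$ is injective on $\Fm$, and $\Cm$ is generated by a
subset of a $\Z$-basis of $\Nm$ such that this subset contains $\rho(\Fm)$.
\item Each indecomposable component of $\overline{\Ss_*}$ having a color is
an entry of $\LL$.
\item There is an injective map $\gamma \mapsto u_\gamma$ from the marked
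spherical roots of $\overline{\Ss_*}$ to $\Us$ such that, for every
$u \in \Us$ and every spherical root $\gamma$ of $\overline{\Ss_*}$,
\[
\langle u,\gamma\rangle =
\begin{cases}
-1 & \text{if $\gamma$ is marked and $u = u_\gamma$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

The markings in (3) are those obtained from some identification of the
components with entries of $\LL$. Such an identification need not be
unique (see Example~\ref{ex}).

A first smoothness criterion for general spherical varieties was found by
Brion \cite{Br91}. Theorem~\ref{th} is due to Camus \cite{Ca01} in type $A$
and to Gagliardi \cite{Ga15} in general. The latter paper also lists the
entries of $\LL$ explicitly, using the classification of multiplicity-free
spaces \cite{BR96,Le98,Kn98}. Pezzini and Van Steirteghem give a full
account of Camus's argument in \cite[Section~3]{PVS}. The recent numerical
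smoothness criterion of Gagliardi, Hofscheier, and Pearson
\cite{GH17,GHP26} builds on Theorem~\ref{th}.

The local structure theorem replaces $X$ by an affine variety $Z$, and the
main difficulty is to show that $Z$ is smooth when it has the combinatorics
of a multiplicity-free space $V$. In \cite{Ga15}, both varieties are
partially compactified and their Cox rings are compared by means of
\cite{Br07}. This comparison rests on Losev's theorem that the
combinatorial data determine a spherical subgroup up to conjugacy
\cite{Lo09a}. One can also match weight monoids and apply the uniqueness
theorems of \cite{Lo09a,Lo09b} directly, as is done for Cox rings in
\cite[Section~3]{Ga16}. As far as we know, every earlier proof depends on a
uniqueness theorem of this kind. Such theorems are proved using
classification results or moduli theory (see \cite{ACF}).

We use no uniqueness theorem. The combinatorial data single out a copy of
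$V^*$ in $\C[Z]$. Together with the units of $\C[Z]$, it defines a morphism
$Z \to O \times V$, where $O$ is a torus. The inequalities defining the
valuation cone show that one fiber is a single point, so the morphism is
dominant. Its comorphism is then an injection between isomorphic
multiplicity-free modules, and hence bijective. In addition, we compute the
datum of $Z$ by comparing weight spaces rather than by localizing wonderful
varieties, and we derive the shape of condition (3) from a convexity
argument rather than from tables.

Section~\ref{sec:mf} recalls the standard facts we need and translates
conditions (2) and (3) into a statement about multiplicity-free spaces.
Section~\ref{sec:proof} proves Theorem~\ref{th}.

\section{Skeletons of multiplicity-free spaces}
\label{sec:mf}

We use the following facts about a spherical $G$-variety $Y$ with open
orbit $G/H$.

\begin{itemize}
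\item[(A)] Every irreducible closed $G$-stable subset of $Y$ is the center
of some $v \in \Vm$ (see \cite[\S19]{Ti11}). Moreover,
$\dim Y = \rk\Mm + \dim G/P_{S^p}$ (see \cite[\S\S4--5]{Ti11}).

\item[(B)] If $Y$ is affine, then
$\C[Y] = \bigoplus_{\lambda\in\Gamma}\C[Y]_\lambda$, where $\C[Y]_\lambda$
is simple of highest weight $\lambda$ and
\[
\Gamma = \{\lambda \in \Mm : \langle\rho(D),\lambda\rangle \ge 0
\text{ for all } D \in \Delta\}.
\]
Call $\lambda+\mu-\nu \in \N S$ a \emph{tail} if
$\C[Y]_\nu \subseteq \C[Y]_\lambda\C[Y]_\mu$. The tails generate
$\cone(\Sigma)$ (see \cite[Lemma~5.1]{Kn91} and \cite[\S6]{Kn96}).

\item[(C)] For every $\alpha \in S$ we have
\begin{equation}
\label{eq:coroot}
\alpha^\vee|_\Mm = c_\alpha\sum_{D\in\Dm(\alpha)}\rho(D),
\end{equation}
where $c_\alpha = 2$ if $2\alpha \in \Sigma$ and $c_\alpha = 1$ otherwise.
If $\alpha \in \Sigma$, then
$\Dm(\alpha) = \{D \in \Dm^a : \langle\rho(D),\alpha\rangle = 1\}$, and
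this set has two elements. Otherwise $\Dm(\alpha)$ has at most one element
and does not meet $\Dm^a$. Distinct simple roots $\alpha,\beta$ move a
common color outside $\Dm^a$ exactly when they are orthogonal and
$\alpha+\beta \in \Sigma\cup2\Sigma$. In this way $\Ss$ determines $\Dm$,
the subsets $\Dm(\alpha)$, and $\rho|_\Dm$ (see \cite[\S\S1--3]{Lu01} or
\cite[\S30]{Ti11}).

\item[(D)] The group $N_G(H)/H$ of equivariant automorphisms of $G/H$ is
commutative, and dividing $G/H$ by a closed subgroup of it does not change
$\cone(\Sigma)$ (see \cite[\S6]{Kn91}). The map $G/H \to G/\overline H$
identifies the colors, compatibly with $\rho$, the sets $\Dm(\alpha)$, and
the numbers $c_\alpha$ (see \cite[\S\S6--7]{Lu01}). The set
$\overline\Sigma$ is a basis of the weight lattice of $G/\overline H$
\cite[Corollary~7.6]{Kn96}.
\end{itemize}
The last assertion is the deepest of these. It is what makes
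$\overline\Ss$ a spherical system, so it already enters the statement of
Theorem~\ref{th}.

The \emph{skeleton} of $Y$ is the spherical system $\overline\Ss$ together
with the family of restrictions $\rho(W)|_{\overline\Sigma}$, indexed by
the $G$-invariant prime divisors $W$. The name is from \cite{GH17}; the
notion is essentially Camus's \emph{socle}. By (C) and (D), if two
varieties have the same skeleton, then their sets $\Delta$ can be
identified so that the subsets $\Dm(\alpha)$ and all the restrictions
$\rho(D)|_{\overline\Sigma}$ agree, and their numbers $c_\alpha$ agree as
well. Normalizers, colors, and invariant divisors of a product are obtained
factor by factor. Hence the skeleton of a $(G_1\times G_2)$-variety
$Y_1\times Y_2$ is the product of the two skeletons, with the divisors of
either factor pairing to zero with the spherical roots of the other.

The following lemma is well known (compare \cite[Section~3]{Ga16}).

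\begin{lemma}
\label{le:torus}
Let $K$ be semisimple, let $C \to \widehat C$ be a homomorphism of tori,
and let $Y$ be a $(K\times\widehat C)$-variety which is spherical for
$K\times C$. Then $Y$ has the same skeleton for both groups.
\end{lemma}

\begin{proof}
Form the open orbit $Y^\circ$, the set $\Delta$, and the group
$A = \overline H/H$ with respect to $K\times C$. The torus $\widehat C$
commutes with $K \times C$ and is connected, so it preserves $Y^\circ$ and
every member of $\Delta$. It therefore acts through $A$. As $A$ is
commutative, $Y^\circ$, $\Delta$, and $A$ do not change when we pass to
$K\times\widehat C$. For both groups, $\overline\Ss$ is the spherical
system of the $K$-variety $Y^\circ/A$, and the functions $f_\gamma$ with
$\gamma\in\overline\Sigma$ are pulled back from this variety.
\end{proof}

Now let $V = V_1\oplus\dots\oplus V_k$ be a multiplicity-free space. The
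ring $\C[V]$ is factorial and its units are constant, so
\begin{equation}
\label{eq:free}
\Mm_V \to \Z^{\Delta_V}, \qquad
\chi \mapsto (\langle\rho_V(D),\chi\rangle)_{D\in\Delta_V},
\end{equation}
is an isomorphism which maps $\Gamma_V$ onto $\N^{\Delta_V}$. Let
$\lambda_i$ be the highest weight of $V_i^* \subseteq \C[V]$. The divisor
of the linear form $f_{\lambda_i}$ is a hyperplane $D_i \in \Delta_V$.

Part (a) of the next result is essentially known (compare \cite{Kn98} and
\cite[Section~3]{PVS}). Parts (b) and (c) account for properties which are
visible in the diagrams of \cite[Section~2]{Ga15}.

\begin{prop}
\label{prop:V}
Let $V$ be a multiplicity-free space.
\begin{enumerate}
\item[(a)] The set
$E = \{\lambda_1,\dots,\lambda_k\}\cup(-\overline\Sigma_V)$ is a basis of
$\Mm_V$. Every $\lambda \in \Gamma_V$ has the form
\begin{equation}
\label{eq:expand}
\lambda = \sum_{i=1}^k d_i\lambda_i
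 - \sum_{\gamma\in\overline\Sigma_V} n_\gamma\gamma
\qquad\text{with } d_i, n_\gamma \ge 0,
\end{equation}
and some $d_i$ is positive unless $\lambda = 0$.
\item[(b)] The map $\rho_V$ sends the invariant prime divisors of $V$ to
distinct members of the basis dual to $E$.
\item[(c)] If $V$ is indecomposable, $K \ne 1$, and $V \ne 0$, then
$\overline{\Ss_V}$ is indecomposable and has a color.
\end{enumerate}
\end{prop}

\begin{proof}
(a) An equivariant automorphism of the open orbit $V^\circ$ acts by a
scalar on each simple submodule of the multiplicity-free module
$\C[V^\circ]$, in particular on each $V_i^*$. It is therefore given by an
element of $(\C^*)^k$. Conversely, this torus lies in the Borel subgroup
and so preserves all colors. Thus $\overline H/H = (\C^*)^k$, and by (D)
the set $\overline\Sigma_V$ is a basis of the kernel of the multidegree
$\Mm_V \to \Z^k$. The $\lambda_i$ map to the standard basis of $\Z^k$, so
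$E$ is a basis.

If $\lambda \in \Gamma_V$ has multidegree $(d_1,\dots,d_k)$, then
$\C[V]_\lambda \subseteq (V_1^*)^{d_1}\cdots(V_k^*)^{d_k}$. By induction on
the degree, $\sum d_i\lambda_i - \lambda$ is a sum of tails. It thus lies
in $\cone(\Sigma_V) = \cone(\overline\Sigma_V)$, which gives
\eqref{eq:expand}. Only the constants have degree zero.

(b) Let $W$ be an invariant prime divisor. The form $\rho_V(W)$ is
nonnegative on $E$, because the $f_{\lambda_i}$ are regular and
$\rho_V(W) \in \Vm_V$. By \eqref{eq:free}, its kernel has corank one and is
generated by elements of $\Gamma_V$. In the expansion \eqref{eq:expand} of
such an element, only members of $E$ annihilated by $\rho_V(W)$ can occur.
Hence $\rho_V(W)$ vanishes on all members of $E$ but one. Again by
\eqref{eq:free}, the forms $\rho_V(W)$ are primitive and pairwise distinct.
The claim follows.

(c) By \eqref{eq:coroot}, we have
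$\langle\alpha^\vee,\lambda_i\rangle \ne 0$ if and only if $\alpha$ moves
$D_i$. As $K$ acts nontrivially, some $D_i$ is a color. Suppose that
$\overline{\Ss_V}$ is a nontrivial product, and let $K = K'\times K''$ be
the corresponding decomposition. By (C), no color is moved by simple roots
of both factors. So each $V_i$ is a trivial module for $K'$ or for $K''$,
and $V$ is decomposable.
\end{proof}

\begin{example}
\label{ex}
Let $K = \mathrm{SL}_n$ with $n \ge 3$, and let $V^* = S^2\C^n$. The
members of $\Delta_V$ are defined by the leading principal minors of a
symmetric matrix. If $\chi_1,\dots,\chi_n$ are their weights and
$\chi_0 = 0$, then $\lambda_1 = \chi_1$ and the spherical roots are
$2\alpha_j = 2\chi_j-\chi_{j-1}-\chi_{j+1}$ for $1 \le j < n$. For
$W = \{\det = 0\}$, the form $\rho_V(W)$ is the coefficient of $\chi_n$. It
is the member of the dual basis belonging to $-2\alpha_{n-1} \in E$, so
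$2\alpha_{n-1}$ is marked. The dual module has the same spherical system,
but its marked root is $2\alpha_1$.
\end{example}

\begin{cor}
\label{cor}
Let $Y$ be a spherical $(K\times C)$-variety, with $K$ semisimple and
simply connected and $C$ a torus. Then $Y$ has the skeleton of a
multiplicity-free space with semisimple group $K$ if and only if conditions
\textup{(2)} and \textup{(3)} of Theorem~\ref{th} hold with
$\overline{\Ss_Y}$ in place of $\overline{\Ss_*}$ and the family
$(\rho(W))_{W\in\Delta_Y\setminus\Dm_Y}$ in place of $\Us$.
\end{cor}

\begin{proof}
The multiplicity-free spaces are exactly the products of factors of the
following three kinds.
\begin{itemize}
\item An indecomposable space as in Definition~\ref{def:L}. By
Proposition~\ref{prop:V}(c), it contributes one indecomposable component
having a color. None of its summands is a line, so no $D_i$ is invariant,
and $\rho_V(W)$ vanishes on all $\lambda_i$ when $W$ is invariant. By
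Proposition~\ref{prop:V}(b), the invariant prime divisors therefore
correspond bijectively to the marked roots. Each takes the value $-1$ on
its own root and $0$ on all other spherical roots.
\item A line, with trivial semisimple group. It contributes only an
invariant prime divisor which pairs to zero with all spherical roots.
\item The zero module of a semisimple group. It contributes a spherical
system without colors, and no divisor. Every system without colors arises
in this way: by \eqref{eq:coroot}, a spherical root of such a system would
be orthogonal to all coroots, so there is none.
\end{itemize}
Conditions (2) and (3) say precisely that the skeleton of $Y$ is a product
of such contributions. The identifications of root systems involved lift to
isomorphisms of the simply connected groups.
\end{proof}

\section{Proof of Theorem~\ref{th}}
\label{sec:proof}

Condition (1) is equivalent to $X$ being locally factorial (see
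\cite[5.1]{Br97}). It is thus necessary for smoothness, and we assume it
from now on.

As in \cite{Ca01,Ga15}, we first pass to an affine variety. Let $X_0$ be
the complement in $X$ of the colors not in $\Fm$, and let
$P = P_{S_\Fm} = L\ltimes P_u$ with $T \subseteq L$. The local structure
theorem \cite[Theorem~15.17]{Ti11} states that $X_0$, which meets every
$G$-orbit, contains a closed affine spherical $L$-subvariety $Z$ such that
the action map $P_u\times Z \to X_0$ is an isomorphism. In particular, $X$
is smooth if and only if $Z$ is. We write $\Mm_Z$, $\Delta_Z$, and so on
for the invariants of $Z$ with respect to $B\cap L$.

The first assertion of the next result is \cite[Proposition~3.2]{Ga15},
which goes back to Camus. We prove it directly from (B).

\begin{prop}
\label{prop:loc}
The datum $\Ss_Z$ equals $\Ss_*$. Moreover, $\rho$ maps $\Delta_Z$
bijectively onto the primitive generators of the extremal rays of $\Cm$,
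and it maps the $L$-invariant members of $\Delta_Z$ onto $\Us$.
\end{prop}

\begin{proof}
We have $B = (B\cap L)\ltimes P_u$ and $\C(Z) = \C(X)^{P_u}$, so
$\Mm_Z = \Mm$. Intersection with $Z$ identifies the set
$\Fm\cup(\Delta\setminus\Dm)$ of $B$-invariant prime divisors meeting $X_0$
with $\Delta_Z$. It preserves $\rho$ and the property of being moved by a
given $\alpha \in S_\Fm$. For such $\alpha$ we have
$\Dm(\alpha)\subseteq\Fm$, and hence $\Dm_Z(\alpha) = \Dm(\alpha)$. By (C),
the last two entries of $\Ss_Z$ and $\Ss_*$ agree. As the lattices agree,
the equality $\Ss_Z = \Ss_*$ will follow from
\begin{equation}
\label{eq:face}
\cone(\Sigma_Z) = \cone(\Sigma\cap\Q S_\Fm).
\end{equation}

Embed $G/H$ equivariantly into the projective space of a $G$-module, and
let $Y$ be the normalization of the affine cone over its closure. This is
an affine spherical $(G\times\C^*)$-variety with $\C(Y)^{\C^*} = \C(X)$.
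Write $R = \C[Y] = \bigoplus R_\lambda$. By highest weight theory,
$R_\lambda^{P_u}$ is a simple $(L\times\C^*)$-module of highest weight
$\lambda$, and it is the sum of the weight spaces of $R_\lambda$ with
weights in $\lambda-\N S_\Fm$. So $R^{P_u}$ is a multiplicity-free normal
domain, generated by the $R_\lambda^{P_u}$ for $\lambda$ in a finite
generating set of $\Gamma_Y$. Thus $Y' = \Spec R^{P_u}$ is an affine
spherical $(L\times\C^*)$-variety. Since $P_u$ is unipotent, we have
$\C(Y') = \C(Y)^{P_u}$, and so $\C(Y')^{\C^*} = \C(Z)$. By (D),
\[
\cone(\Sigma_Y) = \cone(\Sigma), \qquad
\cone(\Sigma_{Y'}) = \cone(\Sigma_Z).
\]

On both sides of a decomposition
$R_\lambda R_\mu = \bigoplus_{\nu\in J}R_\nu$, keep only the weights in
$\lambda+\mu-\N S_\Fm$. A sum of elements of $\N S$ lies in $\N S_\Fm$ only
if every summand does. We therefore obtain
\[
R_\lambda^{P_u}R_\mu^{P_u}
= \bigoplus_{\nu\in J,\ \lambda+\mu-\nu\in\N S_\Fm} R_\nu^{P_u}.
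\]
So the tails of $Y'$ are exactly the tails of $Y$ lying in $\Q S_\Fm$. As
$\cone(\Sigma)\subseteq\cone(S)$, the subspace $\Q S_\Fm$ cuts out a face
of $\cone(\Sigma)$. This face is generated by the tails it contains, and
also by the spherical roots it contains. This proves \eqref{eq:face}.

By (1) and the description of $\rho(\Delta\setminus\Dm)$ in the
introduction, $\rho$ maps $\Delta_Z = \Fm\cup(\Delta\setminus\Dm)$
bijectively onto the primitive generators of the extremal rays of $\Cm$.
Since $\Ss_Z = \Ss_*$, we have $\Dm_Z = \Dm_*$, and so
$\rho(\Delta_Z\setminus\Dm_Z) = \Us$.
\end{proof}

We replace $L$ by a finite cover $K\times C$, with $K$ semisimple and
simply connected and $C$ a torus. This does not affect the invariants of
$Z$. In view of Corollary~\ref{cor} and Proposition~\ref{prop:loc},
Theorem~\ref{th} is reduced to the following statement.

\begin{prop}
\label{prop:main}
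The variety $Z$ is smooth if and only if it has the skeleton of a
multiplicity-free space with semisimple group $K$.
\end{prop}

\begin{proof}
We begin by describing the closed orbit. By Proposition~\ref{prop:loc}, we
have $\Gamma_Z = \Cm^\vee\cap\Mm$. Put $\Mm_0 = \Cm^\perp\cap\Mm$. If
$\mu\in\Mm_0$, then both $\mu$ and $-\mu$ lie in $\Gamma_Z$ and are
dominant, so $\mu$ is a character of $C$ and $f_\mu$ is a unit. These units
span an $L$-stable subalgebra $\C[O]\subseteq\C[Z]$, where $O = C/C'$ is
the quotient torus with character lattice $\Mm_0$. Thus
\[
\C[Z] = \C[O]\oplus I, \qquad
I = \bigoplus_{\lambda\in\Gamma_Z\setminus\Mm_0}\C[Z]_\lambda.
\]
A valuation $v\in\Vm_Z$ has the constant value $\langle v,\lambda\rangle$
on the nonzero elements of the simple module $\C[Z]_\lambda$, because the
conditions $v(f) \ge c$ define submodules. Choose
$v_0\in\Cm^\circ\cap\Vm$. As $\Sigma_Z\subseteq\Sigma$, we have
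$v_0\in\Vm_Z$. This valuation is nonnegative on $\C[Z]$, and the $L$-stable
ideal on which it is positive is $I$. Hence $I$ is the ideal of a closed
orbit $Q\subseteq Z$, and the natural map $Z\to O$ restricts to an
isomorphism $Q\to O$.

\medskip
``$\Rightarrow$'': We follow Camus's argument, as reproduced in
\cite{Ga15}. By Luna's slice theorem \cite{Lu73}, a smooth affine
$L$-variety with only constant invariant functions is a homogeneous vector
bundle over its closed orbit. So $Z\cong L*_{K\times C'}V$ for a
$(K\times C')$-module $V$. On each simple summand $V_1,\dots,V_k$ of $V$,
the group $C'$ acts by a character, and we extend these characters to $C$.
Then $V$ is an $L$-module and $Z\cong O\times V$, with $C$ acting through a
homomorphism $C\to O\times(\C^*)^k$. In particular, $V$ is a
multiplicity-free space. By Lemma~\ref{le:torus}, the skeleton of $Z$ is
the product of the skeletons of $O$ and $V$, and that of $O$ is empty.

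\medskip
``$\Leftarrow$'': Let $V$ be a multiplicity-free space with the same
skeleton as $Z$. Identify $\Delta_V$ with $\Delta_Z$, write
$\overline\Sigma$ for $\overline\Sigma_V = \overline\Sigma_Z$, and let
$\lambda_i$ and $D_i$ be as in Section~\ref{sec:mf}. We construct an
isomorphism $\Phi\colon Z\to O\times V$.

By (1) and Proposition~\ref{prop:loc}, the family
$(\rho(D))_{D\in\Delta_Z}$ is part of a basis of $\Nm$. So there are
$\mu_1,\dots,\mu_k\in\Gamma_Z$ such that the divisor of $f_{\mu_i}$ on $Z$
is $D_i$. Using Proposition~\ref{prop:V}(a), define a homomorphism
\[
\varphi\colon\Mm_V\to\Mm, \qquad
\varphi(\lambda_i) = \mu_i, \qquad
\varphi(\gamma) = \gamma \quad (\gamma\in\overline\Sigma).
\]
For every $D \in \Delta_Z$ we have $\rho(D)\circ\varphi = \rho_V(D)$. This
holds on the $\lambda_i$ by the choice of the $\mu_i$, and on
$\overline\Sigma$ because the skeletons agree. It now follows from
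\eqref{eq:free} that $\varphi$ is injective and that
\begin{equation}
\label{eq:split}
\Mm = \Mm_0\oplus\varphi(\Mm_V), \qquad
\Gamma_Z = \Mm_0\oplus\varphi(\Gamma_V).
\end{equation}

By \eqref{eq:coroot}, the weights $\lambda_i$ and $\mu_i$ have the same
value on every simple coroot of $K$. We may therefore choose isomorphisms
of $K$-modules $V_i^*\to\C[Z]_{\mu_i}$. Together with the inclusion
$\C[O]\subseteq\C[Z]$, they define a morphism
\[
\Phi\colon Z\to O\times V.
\]
It becomes $L$-equivariant if we let $C$ act on $V_i^*$ by $\mu_i|_C$.
Pulling back weights along the resulting homomorphism
$L\to K\times(\C^*)^k$ sends $\lambda_i$ to $\mu_i$ and fixes the root
lattice, so it agrees with $\varphi$ on $\Mm_V$. Thus $\C[V]_\lambda$ is a
simple $L$-module of highest weight $\varphi(\lambda)$. By
\eqref{eq:split}, the $L$-modules $\C[O\times V]$ and $\C[Z]$ are
multiplicity-free with the same highest weights. An injective homomorphism
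between them is bijective, so it suffices to prove that $\Phi$ is dominant.

The closed $L$-stable set $F = \Phi^{-1}(O\times\{0\})$ is the common zero
set of the modules $\C[Z]_{\mu_i}$. These lie in $I$, so $Q\subseteq F$.
Conversely, let $F'$ be an irreducible component of $F$. By (A), it is the
center of some $v\in\Vm_Z$, and we have
\[
\langle v,\mu_i\rangle > 0 \quad (1\le i\le k), \qquad
\langle v,\gamma\rangle \le 0 \quad (\gamma\in\overline\Sigma), \qquad
v|_{\Mm_0} = 0.
\]
By \eqref{eq:expand} and \eqref{eq:split}, the form $v$ is positive on
$\Gamma_Z\setminus\Mm_0$. This means that $I$ vanishes on $F'$. Hence
$F = Q$, and the fiber $\Phi^{-1}(1,0)$ is a single point.

By the theorem on the dimension of fibers, the closure of $\Phi(Z)$ has
dimension $\dim Z$. Since $Z$ and $V$ have the same set $S^p$, it follows
from (A) and \eqref{eq:split} that $\dim Z = \dim O+\dim V$. So $\Phi$ is
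dominant, hence an isomorphism, and $Z$ is smooth.
\end{proof}

\end{document}
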